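\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\per}{^{\mathrm{per}}}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp variation condition]{Preservation of absolutely continuous spectrum of periodic Jacobi operators: the sharp variation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A decaying perturbation of a periodic Jacobi operator is known to preserve the essential support of the absolutely continuous spectrum if its first differences with some step $q$ are square-summable. We show that differences of any order suffice, and we determine how far the condition can be relaxed. Let $\kappa$ be a real sequence with a finite first moment. All decaying perturbations whose convolution with $\kappa$ lies in $\ell^2$ preserve the essential support, for all periodic operators, if and only if
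\[
|\hat\kappa(\theta)|\ge \exp\bigl(-A/\dist(q\theta,2\pi\Z)\bigr)
\]
for some $A$ and $q$. Otherwise one such perturbation of the free Laplacian has no absolutely continuous spectrum at all. We also find the sharp condition when no decay is assumed. This extends theorems of Denisov, Kaluzhny--Shamis and Last--Lukic.
\end{abstract}

\maketitle

\section{Introduction}

Let $a=\{a_n\}$ and $b=\{b_n\}$ be bounded real sequences with $\inf a_n>0$, and let $J=J(a,b)$ act on $\ell^2(\N)$ by
\[
(J\psi)_n=a_n\psi_{n+1}+b_n\psi_n+a_{n-1}\psi_{n-1},\qquad \psi_0=0 .
\]
Write $\mu$ for the spectral measure of the first basis vector and $\mu'$ for the density of its absolutely continuous (a.c.) part. The essential support of the a.c.\ spectrum is $\Sigma_\ac(J)=\{E:\mu'(E)>0\}$, taken modulo Lebesgue null sets.

We measure the variation of the coefficients through their Fourier transforms. Sequences on $\N$ are extended to $\Z$ by zero. For a bounded sequence $f$, put $(Sf)_n=f_{n+1}$, and let $\hat f(\theta)=\sum f_ne^{-in\theta}$, a distribution on $\R/2\pi\Z$. For $q\in\N$ let $d_q(\theta)=\dist(q\theta,2\pi\Z)$, and define the \emph{$q$-type} of $f$ by
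\[
\tau_q(f)=\limsup_{\eps\searrow0}\ \eps\,\ln^+\|\hat f\|_{L^2(\{d_q>\eps\})}.
\]
The norm is infinite unless $\hat f$ is an $L^2$ function on the open set $\{d_q>\eps\}$. If
\begin{equation}\label{kvar}
(S^q-1)^kf\in\ell^2
\end{equation}
for some $k\in\N$, the norm is $O(\eps^{-k})$, so $\tau_q(f)=0$. The case $k=1$ of \eqref{kvar} is called square-summable $q$-variation. Finite type is much weaker than \eqref{kvar}. For instance, $f_n=\sin(n/\ln n)/\ln n$, $n\ge2$, has finite $1$-type, although none of its differences lies in any $\ell^p$ with $p<\infty$ (see Section~\ref{s:outline}).

Our first result is the following.

\begin{theorem}\label{t1}
Let $J\per=J(a\per,b\per)$ be $q$-periodic. Suppose that $a_n-a_n\per\to0$, $b_n-b_n\per\to0$, and that $\tau_q(a)$ and $\tau_q(b)$ are finite. Then
\[
\Sigma_\ac(J)=\Sigma_\ac(J\per).
\]
Moreover, $\int_I\ln\mu'(E)\,dE>-\infty$ for every compact interval $I$ on which the discriminant of $J\per$ has modulus less than $2$.
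\end{theorem}

For type zero, convergence is not needed. Let $\Delta_n$ be the discriminant of the $q$-periodic operator obtained by repeating the block
\[
\xi_n=(a_{nq+1},\dots,a_{nq+q},b_{nq+1},\dots,b_{nq+q}),
\]
and let $D(E)=\limsup_n|\Delta_n(E)|$.

\begin{theorem}\label{t2}
If $\tau_q(a)=\tau_q(b)=0$, then
\begin{equation}\label{incl}
\{E:D(E)<2\}\subset\Sigma_\ac(J)\subset\{E:D(E)\le2\},
\end{equation}
and $\int_I\ln\mu'(E)\,dE>-\infty$ for every compact interval $I\subset\{D<2\}$.
\end{theorem}

Both hypotheses are sharp. Call a real sequence $\kappa$ on $\Z$ a \emph{filter} if $\sum|n\kappa_n|<\infty$. Each filter defines a variation condition $\kappa*f\in\ell^2$, and \eqref{kvar} is the case $\hat\kappa=(e^{iq\theta}-1)^k$.

\begin{theorem}\label{t3}
Let $\kappa$ be a filter.

\textup{(a)} The following are equivalent.
\begin{enumerate}
\item[(i)] There are $q\in\N$ and $A>0$ such that $|\hat\kappa(\theta)|\ge e^{-A/d_q(\theta)}$ whenever $d_q(\theta)>0$.
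\item[(ii)] $\Sigma_\ac(J)=\Sigma_\ac(J\per)$ for every periodic $J\per$ and every Jacobi operator $J=J(a\per+\alpha,b\per+\beta)$ with $\alpha_n,\beta_n\to0$ and $\kappa*\alpha,\kappa*\beta\in\ell^2$.
\item[(iii)] Every $J(1,b)$ with $b_n\to0$ and $\kappa*b\in\ell^2$ has non-empty a.c.\ spectrum.
\end{enumerate}

\textup{(b)} Fix $q$, and suppose that $\hat\kappa(0)=0$ and that $\hat\kappa$ has no zeros in $\{d_q>0\}$. Then \eqref{incl} holds for all $J(a,b)$ with $\kappa*a,\kappa*b\in\ell^2$ if and only if
\begin{equation}\label{mintype}
d_q(\theta)\ln|\hat\kappa(\theta)|\to0\quad\text{as }d_q(\theta)\searrow0 .
\end{equation}
\end{theorem}

For example, let $P\neq0$ be a real polynomial. The condition $P(S)f\in\ell^2$ on decaying perturbations guarantees preservation exactly when all zeros of $P$ on the unit circle are roots of unity, whatever their multiplicities. Thus there is a potential $b_n\to0$ with $\sum|2b_{n+2}-b_{n+1}+2b_n|^2<\infty$ and no a.c.\ spectrum. The filter with $\hat\kappa=\exp(-|e^{i\theta}-1|^{-s})$, $s>0$, guarantees preservation exactly when $s\le1$.

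We now describe earlier work. Square-summable perturbations preserve the a.c.\ spectrum of the free operator by Deift--Killip \cite{DK} and Killip--Simon \cite{KS}; Killip \cite{Kil} treated periodic Schr\"odinger operators. Last \cite{Last} conjectured that, for decaying potentials, square-summable $q$-variation is enough. Kupin \cite{Kup} had proved this for $q=1$ under an additional $\ell^p$ assumption, and Denisov \cite{Den} proved the conjecture. The direct predecessor of Theorem~\ref{t1} is the following result from \cite{KSh}.

\begin{theorem*}[Kaluzhny--Shamis]
If $a$ and $b$ have square-summable $q$-variation and are asymptotic to the coefficients of a $q$-periodic operator $J\per$, then $\Sigma_\ac(J)=\Sigma_\ac(J\per)$.
\end{theorem*}

The convergence assumption was removed by Lukic \cite{Luk} on the unit circle and by Last and Lukic \cite{LL} for Jacobi operators.

\begin{theorem*}[Last--Lukic]
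The conclusions of Theorem~\ref{t2} hold if $a$ and $b$ have square-summable $q$-variation. For $q>1$, either inclusion in \eqref{incl} can be strict.
\end{theorem*}

These theorems concern \eqref{kvar} with $k=1$. The results we know for higher differences require more. Stolz \cite{Sto} assumes that the highest difference is in $\ell^1$. Arguments based on sum rules, such as that of Molchanov, Novitskii and Vainberg \cite{MNV}, assume that the potential itself is in some $L^p$. Local $L^2$ conditions on the Fourier transform were introduced by Killip \cite{Kil}, for potentials in $L^3$. To our knowledge, Theorems~\ref{t1} and~\ref{t2} are new already under \eqref{kvar} with $k=2$.

As in \cite{Kil,Den,KSh}, we bound the entropy by estimates off the real line. The main new step is a change of basis which depends on all the coefficients at once and leaves a square-summable error. Its analysis adapts two classical ideas: exponentially accurate averaging \cite{Nei} and approximation by analytic functions \cite{Mos}. The counterexamples use the device of \cite{Last,LL} of moving a gap slowly across the spectrum. Our gaps are those of the almost Mathieu operator, and we move them by varying its coupling constant. These examples are perturbations of the free operator; we do not classify the filters that work for one given non-constant periodic operator.

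Section~\ref{s:outline} reduces Theorems~\ref{t1} and~\ref{t2} to a local statement, which is proved in Sections~\ref{s:riccati} and~\ref{s:estimate}. Section~\ref{s:gaps} provides the gaps, and Section~\ref{s:proofs} completes the proofs. The Appendix contains an expansion of the density of states.

\section{Outline of the proof}\label{s:outline}

The letters $C$ and $c$ denote positive constants that may change from line to line, and $\nabla=S-1$. For $x=(a_1,\dots,a_q,b_1,\dots,b_q)$ let
\[
\Phi(x,z)=T_q\cdots T_1,\qquad
T_l=\begin{pmatrix}(z-b_l)/a_l&-1/a_l\\ a_l&0\end{pmatrix}.
\]
Then $\det\Phi=1$ and $\Delta_n(z)=\tr\Phi(\xi_n,z)$. If $x$ is real and $V'=T_lV$, then
\begin{equation}\label{flux}
\im(V_1'\overline{V_2'})=\im(V_1\overline{V_2})+|V_1|^2\im z .
\end{equation}
Put $X_0=(1,0)^T$ and $X_{n+1}(z)=\Phi(\xi_n,z)X_n(z)$. In terms of the orthonormal polynomials of $\mu$, we have $X_n=(p_{nq},a_{nq}p_{nq-1})^T$. We use two known facts.

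\begin{lemma}[{\cite[Theorem 2.1]{Sim}}]\label{carmona}
The probability measures $\pi^{-1}(a_n^2p_n^2+p_{n-1}^2)^{-1}dE$ converge weakly to $\mu$.
\end{lemma}

\begin{lemma}[{\cite[Corollary 5.3]{KS}}]\label{entropy}
If probability measures $\mu_n$ converge weakly to $\mu$, and $g\ge0$ is continuous with compact support, then
$\int g\ln\mu'\,dE\ge\limsup_n\int g\ln\mu_n'\,dE$.
\end{lemma}

Let $\Xi\subset\R^{2q}$ be the compact set of limit points of $\{\xi_n\}$, so that $D(E)=\max_{x\in\Xi}|\tr\Phi(x,E)|$. Let $\tau=\max(\tau_q(a),\tau_q(b))$. Theorems~\ref{t1} and~\ref{t2} rest on the following statement.

\begin{prop}\label{local}
Assume either that $\tau=0$, or that $\tau<\infty$ and $\Xi$ is a single point. If $D(E_0)<2$, then $\ln\mu'$ is integrable near $E_0$.
\end{prop}

By the two lemmas, it suffices to bound $\int g\ln\|X_N\|\,dE$ from above, uniformly in $N$, for some $g$ with $g(E_0)>0$. Let
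\[
F(x,z,m)=\frac{\Phi_{11}m+\Phi_{12}}{\Phi_{21}m+\Phi_{22}} .
\]
We shall solve the Riccati equation $m_{n+1}=F(\xi_n,z,m_n)$ up to an $\ell^2$ error, holomorphically in a full disc around $E_0$. This diagonalizes the transfer matrices up to an $\ell^2$ error, and Cauchy's theorem then gives the bound.

We need a family of smoothing kernels. Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ near $[-1,1]$. For $0<\eps\le1$ define $\varphi^\eps$ by $\widehat{\varphi^\eps}(\theta)=\chi(\theta/\eps)$, $|\theta|\le\pi$. Then $\varphi_n^\eps=\eps\check\chi(\eps n)$ with a Schwartz function $\check\chi$. Hence, for some $C_0\ge1$,
\begin{equation}\label{kern}
\|\varphi^\eps\|_1\le C_0,\qquad \sum_n(1+\eps|n|)^2|\nabla\varphi_n^\eps|\le C_0\eps .
\end{equation}
If $\hat f$ is supported in $[-2\eps,2\eps]$ and $\eps\le1/2$, then $f=\varphi^{2\eps}*f$, so
\begin{equation}\label{bern}
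\|\nabla^lf\|_p\le(2C_0\eps)^l\|f\|_p,\qquad l\ge0,\quad 1\le p\le\infty .
\end{equation}

The Fourier transform of $\{f_{nq+l}\}_n$, evaluated at $q\theta$, is the average of $e^{il\theta'}\hat f(\theta')$ over the $q$ points $\theta'\in\theta+\frac{2\pi}q\Z$. Therefore, for every $A>\tau$,
\begin{equation}\label{approx}
\|\xi-\varphi^\eps*\xi\|_2\le e^{A/\eps}\quad\text{for all small }\eps .
\end{equation}
Together with \eqref{kern}, this shows that $\nabla\xi_n\to0$ whenever $\tau<\infty$.

The same kernels justify the example in the Introduction. Let $\phi(n)=n/\ln n$ and $f_n=e^{i\phi(n)}/\ln n$ for $n\ge2$. Then $f_{n+l}=f_ne^{il\phi'(n)}+O(l^2/n)$. It follows that $(f-\varphi^\eps*f)_n=O(\eps^{-2}/|n|)$ for $|n|\ge e^{1/\eps}$, so $\tau_1(\im f)\le1$. It also follows that $\nabla^kf_n=f_n(e^{i\phi'(n)}-1)^k+O(1/n)$, which decays only logarithmically.

\section{An approximate solution of the Riccati equation}\label{s:riccati}

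Assume the hypotheses of Proposition~\ref{local}. For $x\in\Xi$ the real matrix $\Phi(x,E_0)$ is elliptic. So $F(x,E_0,\cdot)$ has a unique fixed point in the upper half-plane, and its derivative there is not $1$. By the implicit function theorem and compactness, there are $\rho\in(0,1)$ and a bounded holomorphic function $G(x,z,y)$ on the complex domain $\dist(x,\Xi),|z-E_0|,|y|<3\rho$ such that
\begin{equation}\label{G}
F(x,z,G)=G+y,\qquad \im G\ge c,\qquad c\le|\Phi_{21}G+\Phi_{22}|\le C .
\end{equation}
Multiply $G$ by a Lipschitz function of $x$ equal to $1$ for $\dist(x,\Xi)\le\rho$ and to $0$ for $\dist(x,\Xi)\ge2\rho$. The product, still called $G$, is defined for all $x\in\C^{2q}$. For $|z-E_0|,|y|\le\rho$ it is bounded by some $L$ and is $L$-Lipschitz in $x$ and in $y$. Below, $|z-E_0|\le\rho$, and all estimates are uniform in $z$.

Fix $\theta_0\in(0,1]$ with $C_0L\theta_0\le\rho/2$, and let $K=\nabla\varphi^{\theta_0}$. For any sequence $\eta:\Z\to\C^{2q}$ consider the equation
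\begin{equation}\label{fix}
m_n=G\bigl(\eta_n,z,(K*m)_n\bigr),\qquad n\in\Z .
\end{equation}
By \eqref{kern}, the right side is a contraction of the ball of radius $L$ in $\ell^\infty$. Call the solution $m[\eta]$. It has three properties.

First, $m[S\eta]=Sm[\eta]$. Second, suppose that the $\eta_n$ depend holomorphically on a parameter and that $\dist(\eta_n,\Xi)<\rho$ for all $n$. Then each $m_n[\eta]$ is holomorphic in that parameter and in $z$, being a uniform limit of iterates. Third,
\begin{equation}\label{lip}
|m[\eta]-m[\eta']|\le P*|\eta-\eta'|,\qquad \sum_n(1+|n|)^2P_n<\infty,
\end{equation}
where $P=L\sum_{l\ge0}(L|K|)^{*l}$. The moment bound follows from \eqref{kern}, since the weight $(1+\theta_0|n|)^2$ is submultiplicative.

Put
\[
r[\eta]=\nabla m[\eta]-K*m[\eta]=h*m[\eta],\qquad
\hat h=(e^{i\theta}-1)\bigl(1-\chi(\theta/\theta_0)\bigr).
\]
By \eqref{G} and \eqref{fix}, if $\dist(\eta_n,\Xi)\le\rho$, then $r_n[\eta]$ is the error in the Riccati equation:
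\begin{equation}\label{ric}
r_n[\eta]=m_{n+1}[\eta]-F(\eta_n,z,m_n[\eta]).
\end{equation}
Since $\hat h$ vanishes near $0$, for each $d\ge1$ we can write $h=\nabla^dh^{(d)}$, where $h^{(d)}$ has the smooth Fourier transform $(e^{i\theta}-1)^{-d}\hat h$. Its $C^4$ norm grows at most exponentially in $d$. So there is $\Theta\ge1$ with
\begin{equation}\label{hd}
\sum_n(1+|n|)^2|h_n^{(d)}|\le\Theta^d,\qquad d\ge1 .
\end{equation}
Set $R=4e\Theta$. All the constants so far depend only on $\Xi$ and $E_0$.

Fix $x_*\in\Xi$, and redefine $\xi_n=x_*$ for all integers $n<n_0$. This changes $\xi$ by a sequence whose difference is finitely supported, so \eqref{approx} remains true. We choose $A>\tau$ and $n_0$ so that
\begin{equation}\label{small}
\sup_n\dist(\xi_n,\Xi)\le\frac\rho4,\qquad
C_0\bigl(e^{8C_0R^2A}-1\bigr)\|\xi-x_*\|_\infty\le\frac\rho2 .
\end{equation}
If $\Xi=\{x_*\}$, any $A>\tau$ works once $n_0$ is large. If $\tau=0$, take $n_0$ large and $A$ small. This is the only place where the two cases differ.

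\begin{lemma}\label{main}
Let $m=m[\xi]$ and $r=r[\xi]$. Then $\sup_z\|r\|_2<\infty$. As $n\to\infty$, the quantities $r_n$, $\nabla m_n$ and $m_n-G(\xi_n,z,0)$ tend to zero uniformly in $z$.
\end{lemma}

\begin{proof}
By \eqref{lip}, $|\nabla m|\le P*|\nabla\xi|\to0$. Hence $K*m=\varphi^{\theta_0}*\nabla m\to0$, and the second assertion follows. We prove the first in three steps. Constants do not depend on the index $j$ below.

\emph{Step 1: complex translations.} Put $\eps_j=2A\,2^{-j}$ and $\xi^j=\varphi^{\eps_j}*\xi$. By \eqref{approx} there is $j_0\ge0$ such that, for $j\ge j_0$,
\[
C_0\eps_j\le1/4,\qquad \|\xi-\xi^j\|_2\le\exp(2^{j-1}).
\]
Fix $j\ge j_0$, and write $d=2^j$ and $Y=R^2d$. For bounded $f$ with $\hat f$ supported in $[-2\eps_j,2\eps_j]$, the Newton series
\[
f_n(t)=\sum_{l\ge0}\binom tl\nabla^lf_n
\]
is entire in $t$ and equals $f_{n+t}$ for $t=0,1,2,\dots$. For $|t|\le Y$ we have $|\binom tl|\le\binom{Y+l-1}l$. So \eqref{bern} gives
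\begin{equation}\label{newton}
\begin{split}
\Bigl\|\sup_{|t|\le Y}|f(t)-f|\Bigr\|_p
&\le\bigl((1-2C_0\eps_j)^{-Y}-1\bigr)\|f\|_p\\
&\le\bigl(e^{8C_0R^2A}-1\bigr)\|f\|_p .
\end{split}
\end{equation}
Let $i\in\{j,j+1\}$. Taking $f=\xi^i-x_*$ and $p=\infty$, and using \eqref{small}, we get
\begin{equation}\label{stay}
|\xi_n^i(t)-\xi_n^i|\le\rho/2,\qquad |t|\le Y .
\end{equation}
Taking $f=\xi^j-\xi^{j+1}$ and $p=2$, we get
\[
\|g\|_2\le Ce^d,\quad\text{where } g_n=\sup_{|t|\le Y}|\xi_n^j(t)-\xi_n^{j+1}(t)| .
\]

\emph{Step 2: high differences.} The smoothed sequences may leave the region where $G$ is holomorphic, but only at few sites. Let
\begin{align*}
B_j&=\{n:|\xi_n-\xi_n^l|\ge\rho/4\text{ for some }j_0\le l\le j\},\\
\Omega_j&=\{n:\dist(n,B_j)>R^{2^j}\}.
\end{align*}
The sets $\Omega_j$ decrease, and Chebyshev's inequality gives
\begin{equation}\label{count}
\#B_{j+1}\le Ce^{2d},\qquad \#(\Z\setminus\Omega_{j+1})\le C(eR)^{2d}.
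\end{equation}

Given $B\supset B_i$, let $\eta^i(t)$ be the sequence equal to $\xi^i(t)$ off $B$ and to $x_*$ on $B$. By \eqref{small} and \eqref{stay}, its values are at distance less than $\rho$ from $\Xi$. Thus $t\mapsto m_n[\eta^i(t)]$ is holomorphic for $|t|<Y$. For $t=0,1,\dots,d$, the sequences $\eta^i(t)$ and $S^t\xi^i$ agree off $B$, so by \eqref{lip}
\[
\bigl|m_{n+t}[\xi^i]-m_n[\eta^i(t)]\bigr|\le C(P*\mathbf 1_B)_n .
\]
If $u$ is holomorphic for $|t|<Y$, its $d$th difference at $0$ has modulus at most
\[
\max_{[0,d]}|u^{(d)}|\le d!\,(2/Y)^d\sup|u|\le(2/R^2)^d\sup|u| .
\]
Apply this to $m_n[\eta^j(t)]$ with $B=B_j$, and to $m_n[\eta^j(t)]-m_n[\eta^{j+1}(t)]$ with $B=B_{j+1}$. The result is
\begin{align*}
|\nabla^dm[\xi^j]|&\le L(2/R^2)^d+C2^d\,P*\mathbf 1_{B_j},\\
|\nabla^d(m[\xi^j]-m[\xi^{j+1}])|&\le(2/R^2)^d\,P*g+C2^d\,P*\mathbf 1_{B_{j+1}} .
\end{align*}

\emph{Step 3: summation.} Put $r^i=r[\xi^i]=h^{(d)}*\nabla^dm[\xi^i]$, and convolve the last two bounds with $|h^{(d)}|$. By \eqref{lip} and \eqref{hd}, the kernel $|h^{(d)}|*P$ has total mass at most $C\Theta^d$, and mass at most $C\Theta^dR^{-2d}$ on $\{|n|>R^d\}$. On $\Omega_j$ only this tail acts on $\mathbf 1_{B_j}$, and likewise for $j+1$. Since $2\Theta/R^2=(2eR)^{-1}$, we obtain
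\[
\|r^j\|_{\ell^\infty(\Omega_j)}\le C(2eR)^{-d},\qquad
\|r^j-r^{j+1}\|_{\ell^2(\Omega_{j+1})}\le C(2eR)^{-d}e^d .
\]
By \eqref{count}, the first bound gives $\|r^j\|_{\ell^2(\Omega_j\setminus\Omega_{j+1})}\le C2^{-d}$. Therefore
\[
\bigl\|r^j\mathbf 1_{\Omega_j}-r^{j+1}\mathbf 1_{\Omega_{j+1}}\bigr\|_2\le C2^{-2^j}.
\]
As $r^j\mathbf 1_{\Omega_j}\to0$ pointwise, summing over $j$ gives $\|r^{j_0}\mathbf 1_{\Omega_{j_0}}\|_2\le C$. Finally, the complement of $\Omega_{j_0}$ is finite, and $\|r-r^{j_0}\|_2\le C\|\xi-\xi^{j_0}\|_2$ by \eqref{lip}.
\end{proof}

\section{The estimate on $X_N$}\label{s:estimate}

We now prove Proposition~\ref{local}. Only indices $n\ge n_0$ are used, so $\xi_n$ has its original value. Write $f^\#(z)=\overline{f(\bar z)}$. By \eqref{G}, the function $s_n=(m_n-m_n^\#)/2i$ satisfies $\re s_n\ge c$. Define, with the principal square root,
\[
U_n=s_n^{-1/2}\begin{pmatrix}m_n&m_n^\#\\1&1\end{pmatrix},\qquad
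U_n^{-1}=\frac{s_n^{-1/2}}{2i}\begin{pmatrix}1&-m_n^\#\\-1&m_n\end{pmatrix}.
\]
These matrices are holomorphic and uniformly bounded, and $\det U_n=2i$. The operation $\#$ fixes $\Phi(\xi_n,\cdot)$ and interchanges the columns of $U_n$. Hence
\begin{equation}\label{diag}
U_{n+1}^{-1}\Phi(\xi_n,z)U_n=\begin{pmatrix}\zeta_n&\nu_n^\#\\ \nu_n&\zeta_n^\#\end{pmatrix},
\qquad \zeta_n\zeta_n^\#-\nu_n\nu_n^\#=1 .
\end{equation}
By \eqref{ric},
\[
\Phi(\xi_n,z)\binom{m_n}1=(\Phi_{21}m_n+\Phi_{22})\binom{m_{n+1}-r_n}1 .
\]
So $|\nu_n|\le C|r_n|$. By Lemma~\ref{main}, also $\zeta_n(z)-\zeta(\xi_n,z)\to0$ uniformly, where $\zeta(x,z)$ is the eigenvalue of $\Phi(x,z)$ with eigenvector $(G(x,z,0),1)^T$.

Write $y=\im z$. For $x\in\Xi$ and $y\ge0$, applying \eqref{flux} to this eigenvector gives
\[
|\zeta|^2\im G\ge\im G+y|G|^2 .
\]
Since $|\zeta(x,E_0)|=1$, we get $\partial_y\ln|\zeta|\ge c$ at $z=E_0$. By continuity and Cauchy's estimates, there are $\sigma\in(0,\rho)$ and $n_1\ge n_0$ such that $c\le|\zeta_n|\le C$ and $\partial_y\ln|\zeta_n|\ge c$ for $|z-E_0|\le\sigma$ and $n\ge n_1$. Consequently
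\begin{equation}\label{contr}
|\zeta_n^\#/\zeta_n|\le e^{-cy}\quad\text{on }\Pi=\{|z-E_0|\le\sigma,\ y\ge0\}.
\end{equation}

Let $z\in\Pi$. By \eqref{flux}, $\im(X_{n,1}\overline{X_{n,2}})\ge0$. Since $\im m_n^\#\le-c$, it follows that $|X_{n,1}-m_n^\#X_{n,2}|\ge c\|X_n\|>0$. We may therefore write
\[
U_n^{-1}X_n=v_n\binom1{w_n},\qquad |w_n|\le C,
\]
with $v_n$ and $w_n$ holomorphic near $\Pi$. By \eqref{diag},
\[
v_{n+1}=(\zeta_n+\nu_n^\#w_n)v_n,\qquad
w_{n+1}=\frac{\nu_n+\zeta_n^\#w_n}{\zeta_n+\nu_n^\#w_n}.
\]
Increase $n_1$ so that $|\nu_n^\#w_n/\zeta_n|\le1/2$ for $n\ge n_1$. Then \eqref{contr} gives
\[
|w_{n+1}|\le e^{-cy}|w_n|+C(|\nu_n|+|\nu_n^\#|).
\]
By Young's inequality and Lemma~\ref{main}, $\sum_{n\ge n_1}|w_n|^2\le Cy^{-2}$. Hence the holomorphic functions
\[
f_N=\sum_{n=n_1}^{N-1}\ln\bigl(1+\nu_n^\#w_n/\zeta_n\bigr)
\]
satisfy $|f_N(z)|\le C/y$ on $\Pi$, uniformly in $N$.

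Let $g(z)=\sigma^2-(z-E_0)^2$ and $I=[E_0-\sigma,E_0+\sigma]$. On the circular part of $\partial\Pi$ we have $|g|=2\sigma y$, so Cauchy's theorem gives $|\int_Igf_N\,dE|\le C$. On $I$, \eqref{diag} gives $|\zeta_n|^2=1+|\nu_n|^2$, and therefore
\[
\ln\|X_N\|\le C+\sum_{n=n_1}^{N-1}\ln|\zeta_n|+\re f_N\le C+\re f_N .
\]
Thus $\sup_N\int_Ig\ln\|X_N\|\,dE<\infty$. By Lemmas~\ref{carmona} and~\ref{entropy}, $\int_Ig\ln\mu'\,dE>-\infty$. Since $\ln^+\mu'\le\mu'$ is integrable, Proposition~\ref{local} follows. \qed

\section{Gaps of the almost Mathieu operator}\label{s:gaps}

The notation of Sections~\ref{s:riccati} and~\ref{s:estimate} is no longer in force. On $\ell^2(\Z)$ let
\[
(H_{\lambda,\theta,x}\psi)_n=\psi_{n+1}+\psi_{n-1}+2\lambda\cos(x+n\theta)\psi_n .
\]
Let $\mathcal S_{\lambda,\theta}$ be the union of the spectra over all $x$. Let $N_\lambda=N_{\lambda,\theta}$ be the integrated density of states, averaged over $x$. It is non-decreasing, and locally constant off $\mathcal S_{\lambda,\theta}$. Also $N_0(2\cos k)=1-k/\pi$, and by the min-max principle
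\begin{equation}\label{ids}
N_\lambda(E-2|\lambda-\lambda'|)\le N_{\lambda'}(E)\le N_\lambda(E+2|\lambda-\lambda'|).
\end{equation}
We need lower bounds for
\[
\delta_\gamma(E,\theta)=\max_{0\le\lambda\le\gamma}\dist(E,\mathcal S_{\lambda,\theta}).
\]
We shall use the following consequence of the intermediate value theorem.

\smallskip
\noindent$(*)$ \emph{Let $e(\lambda)$ be continuous on $[\gamma/2,\gamma]$. If $N_\lambda(e(\lambda))$ is a constant lying strictly between $N_{\gamma/2}(E)$ and $N_\gamma(E)$, then $e(\lambda)=E$ for some $\lambda\in[\gamma/2,\gamma]$.}
\smallskip

For a fixed irrational frequency we can quote the dry Ten Martini theorem at small coupling. It is due to Liu and Yuan \cite[Theorem 1.1]{LY} and, for the most Liouville frequencies, to Avila and Jitomirskaya \cite{AJ}. See \cite{AYZ} for all non-critical couplings.

\begin{theorem*}[Avila--Jitomirskaya, Liu--Yuan]
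If $\theta/2\pi$ is irrational, there is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$ and $\ell\in(0,1)\cap(\Z+\frac\theta{2\pi}\Z)$, the set $\{E:N_\lambda(E)=\ell\}$ is the closure of a non-empty gap of $\mathcal S_{\lambda,\theta}$.
\end{theorem*}

\begin{lemma}\label{irr}
If $\theta/2\pi$ is irrational and $\gamma>0$, then $\delta_\gamma(E,\theta)>0$ for all but finitely many $E\in(-2,2)$.
\end{lemma}

\begin{proof}
For all but finitely many $E$, Proposition~\ref{expansion} of the Appendix lets us decrease $\gamma$ so that $\gamma<\lambda_0$ and $N_{\gamma/2}(E)\ne N_\gamma(E)$. Choose $\ell\in\Z+\frac\theta{2\pi}\Z$ strictly between these two numbers. Let $e(\lambda)$ be the midpoint of the corresponding gap. It is continuous by \eqref{ids}, and $(*)$ applies.
\end{proof}

Near a rational frequency we need a quantitative bound, which we prove directly. We use Aubry duality. As in Puig's work \cite{Puig}, the gaps are open because the dual equation is of second order.

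\begin{lemma}\label{rat}
Let $\theta_*=2\pi p/q$ with $\gcd(p,q)=1$. Let $k\in(0,\pi)$, and suppose that $s=\dist(k,\frac\pi q\Z)$ lies in $(0,\frac\pi{2q})$. There is $\gamma_0>0$ such that, for each $\gamma\in(0,\gamma_0]$ and all sufficiently small $\eps\ne0$,
\[
\delta_\gamma(2\cos k,\theta_*+\eps)\ge(\gamma/2)^{3s/|\eps|}.
\]
If $s\le\frac\pi{3q}$, one can take $\gamma_0=(c_1s)^{C_1}$, with absolute constants $c_1>0$ and $C_1\ge3$.
\end{lemma}

\begin{proof}
Let $E=2\cos k$ and $\theta=\theta_*+\eps$. Replacing $\theta$ by $-\theta$ and adding $2\pi$ if necessary, we may assume that $\eps>0$ and that $p$ is odd. With a large absolute constant $C_*$, put
\[
t=\min\Bigl(1,\frac\pi{qs}-2\Bigr),\quad \eta=\frac t{C_*},\quad
c_0=2\Bigl(\frac{\eta s}\pi\Bigr)^2,\quad \gamma_0=\Bigl(\frac{\eta s}{10}\Bigr)^{2/\eta}.
\]
If $s\le\frac\pi{3q}$, then $t=1$, so $\gamma_0$ has the stated form. For $0<\lambda\le\gamma\le\gamma_0$,
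\begin{equation}\label{par}
4\gamma\le c_0/2,\qquad 2\lambda/c_0\le\lambda^{1-\eta}\le\eta s,\qquad 10/\lambda\le\lambda^{-1-\eta}.
\end{equation}
Let $\omega=\lambda^{s/\eps}$. We write $X\preceq Y$ if $X\le\omega^{-C\eta}Y$ for all small $\eps$, uniformly in $\lambda\in(0,\gamma]$. Here $C$ is absolute and does not depend on $C_*$, which we take much larger than the finitely many values of $C$ that occur. Constants independent of $\eps$ and $\lambda$, and fixed powers of $1/\eps$ and $1/\lambda$, are $\preceq1$.

\emph{Step 1: a double well.} Choose $\Lambda=\Z$ or $\Lambda=\Z+\frac12$ so that the point of $\frac\pi q\Z$ nearest to $k$ lies in $\Gamma=\frac{2\pi}q\Lambda$. Choose $k'=\pm k$ with $k'-s\in\Gamma$. Since $p$ is odd and prime to $q$, the numbers $n\theta_*$, $n\in\Lambda$, run through $\Gamma$ modulo $2\pi$ with period $q$. On the box $\{n\in\Lambda:|n\eps|\le(3+t)s\}$, with zero boundary conditions, consider the matrix
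\[
(Mu)_n=\lambda(u_{n+1}+u_{n-1})+2\cos(n\theta)u_n .
\]
It preserves the subspaces of even and of odd vectors, and its eigenvalues are simple.

Let $Z$ be the set of sites for which $n\theta$ is at distance less than $\eta s$ from $\pm k'+2\pi\Z$. For such a site, $n\eps$ is within $\eta s$ of $\pm s+\frac{2\pi}q\Z$, with the same sign. Since $(4+t+\eta)s\le2\pi/q$, this forces $|n\eps\mp s|<\eta s$. Hence
\[
Z\subset\Omega\cup(-\Omega),\quad\text{where }\Omega=\{n\in\Lambda:|n\eps-s|<\eta s\},
\]
and
\begin{equation}\label{sine}
|\sgn(n)\sin(n\theta)-\sin k'|\le\eta s,\qquad n\in Z .
\end{equation}
Off $Z$ we have $|2\cos n\theta-E|=4|\sin\frac{n\theta-k}2\sin\frac{n\theta+k}2|\ge2c_0$.

Call a real unit eigenvector $u$ of $M$ \emph{admissible} if its eigenvalue $E_u$ satisfies $|E_u-E|\le c_0$. Off $Z$ it obeys $|u_n|\le\frac\lambda{c_0}(|u_{n-1}|+|u_{n+1}|)$. By \eqref{par} and iteration,
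\begin{equation}\label{loc}
\|u\|_{\ell^2(Z^c)}\le\eta s,\qquad |u_n|\le\lambda^{(1-\eta)\dist(n,Z)} .
\end{equation}
In particular $\max_\Omega|u_n|\succeq1$, because $u$ is even or odd, and
\begin{equation}\label{decay}
|u_n|\preceq
\begin{cases}
\omega&\text{if }|n|\le1,\\
\omega^{1/2}&\text{if }|n\eps|\ge3s/2,\\
\omega^{2+t}&\text{at the two ends of the box.}
\end{cases}
\end{equation}

\emph{Step 2: even eigenvalues are well separated.} Write $[u,v]_n=u_nv_{n+1}-u_{n+1}v_n$. Let $u,u'$ be orthogonal even admissible eigenvectors, and let $d=|E_u-E_{u'}|$. Summing Green's identity from the right end of the box gives $\lambda|[u,u']_n|\le d$. Choose $n_1\in\Omega$ with $|u_{n_1}|\succeq1$, and put $w=u'-(u'_{n_1}/u_{n_1})u$. Then
\[
w_{n_1}=0,\qquad |w_{n_1+1}|\preceq d,\qquad \|(M-E_{u'})w\|_\infty\preceq d .
\]
Solve the recurrence from $n_1$ across $\Omega$. There are at most $2\eta s/\eps+1$ steps, and each costs a factor of at most $10/\lambda$. So $\|w\|_{\ell^2(\Omega)}\preceq d$. On the other hand, orthogonality, evenness and \eqref{loc} give $\|w\|_{\ell^2(\Omega)}\ge1/2$. Thus $d\succeq1$.

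\emph{Step 3: a pair of close eigenvalues.} We have $|k-\pi/2|\ge ts/2$, and $|\sin(k+l\theta_*/2)|\ge\sin s$ for all $l\in\Z$. So Proposition~\ref{expansion} applies with $\sigma=\eta s$. It bounds $|N_\gamma(E)-N_{\gamma/2}(E)|$ from below, independently of small $\eps$. The numbers $2\cos n\theta$ with $n\in\Omega$ and $n\theta_*\equiv k'-s\pmod{2\pi}$ are $2q\eps$-dense in $[E-c_0,E+c_0]$. By \eqref{ids}, we can therefore choose one of them, $e_0$, such that $|e_0-E|\le2\gamma$ and
\begin{equation}\label{between}
N_0(e_0)\text{ lies strictly between }N_{\gamma/2}(E)\text{ and }N_\gamma(E).
\end{equation}
At $\lambda=0$ the number $e_0$ is an eigenvalue of the odd part of $M$. Follow it continuously to an odd eigenvalue $E_v(\lambda)$, with unit eigenvector $v$. Then $|E_v-E|\le4\gamma\le c_0/2$.

The unit vector $\tilde v_n=\sgn(n)v_n$ is even, and $\|(M-E_v)\tilde v\|\preceq\omega$ by \eqref{decay}. By Step 2, the even eigenvalue $E_u$ nearest to $E_v$ is unique, hence continuous in $\lambda$, and all other even eigenvalues are at distance $\succeq1$ from $E_v$. With a suitable sign of its unit eigenvector $u$,
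\begin{equation}\label{upper}
|E_u-E_v|\preceq\omega,\qquad \|u-\tilde v\|\preceq\omega .
\end{equation}
Green's identity on the positive sites reads
\[
(E_u-E_v)\sum_{n>0}u_nv_n=
\begin{cases}\lambda u_0v_1&\text{if }\Lambda=\Z,\\ 2\lambda u_{1/2}v_{1/2}&\text{if }\Lambda=\Z+\frac12.\end{cases}
\]
Each entry on the right determines its eigenvector through parity and the recurrence. Every site of $\Omega$ is reached in at most $(1+\eta)s/\eps+1$ steps, each costing at most $10/\lambda$. So each of these entries has modulus $\succeq\omega$, and
\begin{equation}\label{lower}
|E_u-E_v|\succeq\omega^2 .
\end{equation}

\emph{Step 4: two approximate solutions.} The functions $f(x)=\sum u_ne^{inx}$ and $g(x)=-i\sum v_ne^{inx}$ are real, and $|f|,|g|\preceq1$. Only the two ends of the box contribute to
\[
f(x+\theta)+f(x-\theta)+(2\lambda\cos x-E_u)f(x),
\]
so this expression has modulus $\preceq\omega^{2+t}$. The same holds for $g$ and $E_v$. The Wronskian $W(x)=f(x)g(x+\theta)-f(x+\theta)g(x)$ is a trigonometric polynomial with $O(1/\eps)$ coefficients
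\[
W_l=-i\sum_{n+n'=l}u_nv_{n'}(e^{in'\theta}-e^{in\theta}),\qquad l\in\Z .
\]
By the approximate equations and \eqref{upper}, $|W(x)-W(x-\theta)|\preceq\omega$. If $0<|l\eps|<3s$, then $\dist(l\theta,2\pi\Z)\ge\dist(l\eps,\frac{2\pi}q\Z)\ge\eps$, so $|W_l|\preceq\omega$. If $|l\eps|\ge3s$, then $|W_l|\preceq\omega^{1/2}$ by \eqref{decay}. Finally, \eqref{sine}, \eqref{loc} and \eqref{upper} give
\[
W_0=2\sum_nu_nv_n\sin(n\theta)=2\sin k'+O(\eta s).
\]
Since $|\sin k'|\ge2s/\pi$, the function $W$ has constant sign and $|W|\ge s$ everywhere.

\emph{Step 5: the gap.} Let $e=(E_u+E_v)/2$ and $\delta=(E_v-E_u)/2$. Fix $x$, and write $f_n=f(x+n\theta)$ and $g_n=g(x+n\theta)$. Let $\psi$ be real and finitely supported, and let $\phi=(H_{\lambda,\theta,x}-e)\psi$. Then
\begin{align*}
[f,\psi]_n-[f,\psi]_{n-1}&=\delta f_n\psi_n+\alpha_n,\\
[g,\psi]_n-[g,\psi]_{n-1}&=-\delta g_n\psi_n+\beta_n,
\end{align*}
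where $\|\alpha\|_2+\|\beta\|_2\preceq\|\phi\|_2+\omega^{2+t}\|\psi\|_2$. Put $\{f,\psi\}_n=\frac12([f,\psi]_n+[f,\psi]_{n-1})$. Multiply the first equation by $\{g,\psi\}_n$ and the second by $\{f,\psi\}_n$, and add. The left side becomes the increment of $[f,\psi]_n[g,\psi]_n$, so its sum over $n$ is zero. On the right side we use the identity
\[
f_n\{g,\psi\}_n-g_n\{f,\psi\}_n=-\psi_n\{f,g\}_n .
\]
By Step 4, the numbers $\{f,g\}_n$ have one sign and modulus at least $s$. Therefore
\[
|\delta|\,\|\psi\|_2^2\preceq\bigl(\|\phi\|_2+\omega^{2+t}\|\psi\|_2\bigr)\|\psi\|_2 .
\]
By \eqref{lower} and the choice of $\eta$, the last term can be absorbed on the left. Hence $\|\phi\|_2\ge\omega^3\|\psi\|_2$. As $x$ is arbitrary,
\[
\dist(e(\lambda),\mathcal S_{\lambda,\theta})\ge\lambda^{3s/\eps},\qquad 0<\lambda\le\gamma .
\]

The curve $e(\lambda)$ is continuous and avoids the spectrum, so $N_\lambda(e(\lambda))$ is constant by \eqref{ids}. As $\lambda\to0$ we have $e(\lambda)\to e_0$, so the constant is $N_0(e_0)$. Now \eqref{between} and $(*)$ finish the proof.
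\end{proof}

The last lemma turns gaps into potentials. Its final step is an argument of Last and Simon \cite{LS}.

\begin{lemma}\label{build}
Let $\kappa$ be a filter and let $Q\subset[-2,2]$ be measurable. Suppose that $\theta_j\in\R$, $\gamma_j\in(0,1]$ and integers $L_j\to\infty$ satisfy $L_j|\hat\kappa(\theta_j)|\le1$ and $|Q\setminus Q_j|\to0$, where
\[
Q_j=\{E\in Q:\delta_{\gamma_j}(E,\theta_j)\ge L_j^{-1/3}\}.
\]
Then there is a real sequence $b$ with $\kappa*b\in\ell^2$, $\limsup|b_n|\le2\limsup\gamma_j$ and $|\Sigma_\ac(J(1,b))\cap Q|=0$.
\end{lemma}

\begin{proof}
Pass to a subsequence with $\sum L_j^{-1/2}<\infty$. Let $g_n^j=\max(0,1-|n|/L_j)$. Form $b$ by placing the blocks $\{2\gamma_jg_n^j\cos n\theta_j\}_{|n|\le L_j}$ one after another. Writing $g^j_{n-l}=g^j_n+(g^j_{n-l}-g^j_n)$, we get
\[
\|\kappa*(g^je^{in\theta_j})\|_2\le|\hat\kappa(\theta_j)|\,\|g^j\|_2+\|\nabla g^j\|_2\sum_l|l\kappa_l|\le CL_j^{-1/2}.
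\]
Hence $\kappa*b\in\ell^2$.

Let $\psi,\tilde\psi$ solve $\psi_{n+1}+\psi_{n-1}+b_n\psi_n=E\psi_n$ with $(\psi_0,\psi_1)=(\tilde\psi_1,\tilde\psi_2)=(0,1)$. Their Wronskian is $1$. They are the orthonormal polynomials of $\mu$ and of the measure $\tilde\mu$ of the operator with the first site removed. Let $\Psi_j(E)$ be the sum of $\psi_n^2+\tilde\psi_n^2$ over the $j$th block. With $w=\min(\mu',\tilde\mu')$, we have $\int\Psi_jw\,dE\le CL_j$.

Let $E\in Q_j$ and $\delta=L_j^{-1/3}$. Choose $\lambda\in[0,\gamma_j]$ with $\dist(E,\mathcal S_{\lambda,\theta_j})\ge\delta$. The $j$th block contains an interval of at least $\delta L_j/4-1$ sites on which $|\gamma_jg_n^j-\lambda|\le\delta/4$. On this interval $b$ agrees with the potential of a whole-line operator $H$ with $\dist(E,\sigma(H))\ge\delta/2$. The Combes--Thomas estimate \cite{CT} gives
\[
|(H-E)^{-1}(n,n')|\le C\delta^{-1}e^{-c\delta|n-n'|}.
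\]
Cut $\psi$ and $\tilde\psi$ off near the ends of the interval and apply this bound. At the two middle sites, both solutions have modulus at most $C\delta^{-1}e^{-c\delta^2L_j}\Psi_j^{1/2}$. Since their Wronskian is $1$ and $\delta^2L_j=L_j^{1/3}$, we get $\Psi_j\ge L_j^2$ on $Q_j$ for large $j$. Thus $\int_{Q_j}w\,dE\le C/L_j$, and so $w=0$ a.e.\ on $Q$. Removing a site does not change $\Sigma_\ac$, so $w>0$ a.e.\ on $\Sigma_\ac(J(1,b))$. The lemma follows.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{t1}]
Here $\Xi$ is one point, and $D$ is the modulus of the discriminant of $J\per$. Proposition~\ref{local} gives the integral bound and the inclusion $\{D<2\}\subset\Sigma_\ac(J)$. By Weyl's theorem, $\Sigma_\ac(J)\subset\{D\le2\}=\Sigma_\ac(J\per)$. The set $\{D=2\}$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
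Proposition~\ref{local} gives the integral bound and the first inclusion. Since $\nabla\xi_n\to0$, the periodic operator with block $x$ is a right limit of $J$ for each $x\in\Xi$. By the theorem of Last and Simon \cite{LS}, $\Sigma_\ac(J)$ is contained in the spectrum of every right limit, up to a null set. Applying this to a countable dense subset of $\Xi$ gives the second inclusion, as in \cite{LL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Let $f$ be bounded with $\kappa*f\in\ell^2$. By Wiener's lemma, $\hat f=\widehat{\kappa*f}/\hat\kappa$ on the open set $\{\hat\kappa\ne0\}$. So (i) implies $\tau_q(f)\le A$, and in the setting of (b), \eqref{mintype} implies $\tau_q(f)=0$. The sufficiency in (b) now follows from Theorem~\ref{t2}.

Next, $d_{lq}\le ld_q$, so $\tau_{lq}\le l\tau_q$. Adding an $lq$-periodic sequence on $\N$ does not change $\tau_{lq}$. Taking $l$ to be a period of $J\per$, we see that Theorem~\ref{t1} gives (i)$\Rightarrow$(ii). The implication (ii)$\Rightarrow$(iii) is clear.

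Suppose that (i) fails. Then one of the following holds.
\begin{enumerate}
\item[(I)] $\hat\kappa(\theta_*)=0$ for some $\theta_*\notin2\pi\mathbb Q$.
\item[(II)] There are $\theta_*\in2\pi\mathbb Q$ and non-zero $\eps_j\to0$ with $|\eps_j|\ln|\hat\kappa(\theta_*+\eps_j)|\to-\infty$, where $\ln0=-\infty$.
\end{enumerate}
Indeed, otherwise each zero $\theta_*$ of $\hat\kappa$ lies in $2\pi\mathbb Q$ and satisfies $|\hat\kappa(\theta_*+\eps)|\ge e^{-C/|\eps|}$ for small $\eps\ne0$. The zeros are then isolated, hence finite in number, and (i) holds with $q$ their common denominator.

In case (I) put $\theta_j=\theta_*$ and $L_j=j$. In case (II) put $\theta_j=\theta_*+\eps_j$, and choose integers $L_j$ with $L_j|\hat\kappa(\theta_j)|\le1$ and $|\eps_j|\ln L_j\to\infty$. Fix $\gamma>0$. By Lemma~\ref{irr} or Lemma~\ref{rat}, and since $\delta_\gamma$ increases with $\gamma$, almost every $E\in[-2,2]$ satisfies $\delta_\gamma(E,\theta_j)\ge L_j^{-1/3}$ for all large $j$. So the measure of the set where this inequality fails tends to zero. The same remains true with $\gamma=\gamma_j$ if $\gamma_j\to0$ slowly enough. Lemma~\ref{build} with $Q=[-2,2]$ gives $b_n\to0$ with $\kappa*b\in\ell^2$ and no a.c.\ spectrum in $[-2,2]$. As this interval is the essential spectrum, (iii) fails. This proves (a).

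Finally, suppose that \eqref{mintype} fails. Since $\hat\kappa$ is bounded, there are $A>0$, $\theta_*\in\frac{2\pi}q\Z$ and non-zero $\eps_j\to0$ with $|\hat\kappa(\theta_*+\eps_j)|\le e^{-A/|\eps_j|}$. For a small $s_0>0$ put
\[
Q=\{2\cos k:s_0\le k\le2s_0\},\qquad \gamma=(c_1s_0)^{C_1},\qquad L_j=\lfloor e^{A/|\eps_j|}\rfloor .
\]
Lemma~\ref{rat} applies on $Q$ with $s=k$. For small $s_0$ we have $6s_0\ln(2/\gamma)<A/3$, so every $E\in Q$ satisfies $\delta_\gamma(E,\theta_*+\eps_j)\ge L_j^{-1/3}$ for large $j$. Lemma~\ref{build} with $\gamma_j=\gamma$ gives $b$ with $\kappa*b\in\ell^2$, $\limsup|b_n|\le2\gamma$ and $|\Sigma_\ac(J(1,b))\cap Q|=0$. The sequence $a\equiv1$ satisfies $\kappa*a\in\ell^1$, because $\hat\kappa(0)=0$ and $\kappa$ has a finite first moment. On $Q$,
\[
D(2\cos k)\le2|\cos qk|+C\gamma\le2-cs_0^2+Cs_0^3<2
\]
if $s_0$ is small. Thus the first inclusion in \eqref{incl} fails, which proves (b).
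\end{proof}

\appendix
\section{}

\begin{prop}\label{expansion}
There is an absolute constant $c>0$ with the following property. Let $E=2\cos k$ with $0<k<\pi$, and let $\sigma>0$. Suppose that $|\cos k|\ge\sigma$ and $|\sin(k+l\theta/2)|\ge\sigma$ for $l=0,\pm1,\pm2$. Then, for $0<\gamma\le c\sigma^6$,
\[
|N_{\gamma,\theta}(E)-N_{\gamma/2,\theta}(E)|\ge c\sigma\gamma^2 .
\]
\end{prop}

\begin{proof}
The operator $(\mathcal Tg)(x)=e^{ik}g(x+\theta)-e^{-ik}g(x)$ multiplies $e^{ilx}$ by $2ie^{il\theta/2}\sin(k+l\theta/2)$. Define trigonometric polynomials $g_1=O(\sigma^{-1})$ and $g_2=O(\sigma^{-3})$, of degree at most $2$, by
\[
\mathcal Tg_1=-2\cos x,\qquad
\mathcal Tg_2=-\tfrac12\bigl(e^{ik}g_1(x+\theta)^2+e^{-ik}g_1(x)^2\bigr).
\]
Their mean values are $\langle g_1\rangle=0$ and
\[
\langle g_2\rangle=-\frac{\cos k}{2i\sin k}\langle g_1^2\rangle
=\frac{\cos k}{4i\sin k\,\sin(k+\theta/2)\sin(k-\theta/2)} .
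\]
In particular $|\im\langle g_2\rangle|\ge\sigma/4$. For $0\le\lambda\le c\sigma^2$, the function $m=\exp(ik+\lambda g_1+\lambda^2g_2)$ satisfies $\im m\ge\sigma/2$ and
\[
m(x+\theta)+1/m(x)=E-2\lambda\cos x+O(\lambda^3\sigma^{-4}).
\]
Let $\psi\ne0$ be a real solution of $H_{\lambda,\theta,x}\psi=E\psi$. Put $m_n=m(x+n\theta)$ and $y_n=\psi_n-\overline{m_n}\psi_{n-1}$. Then $|\psi_n|\le C|y_n|/\sigma$, and
\[
y_{n+1}=\frac{y_n}{\overline{m_n}}\bigl(1+O(\lambda^3\sigma^{-5})\bigr).
\]
So $\arg y_n$ increases at each step by $\arg m_n+O(\lambda^3\sigma^{-5})$, a number in $(0,\pi)$. Since $\im y_n=\psi_{n-1}\im m_n$, the number of sign changes of $\psi$ on an interval is $\pi^{-1}$ times the total increase, up to $O(1)$. By oscillation theory, the density of sign changes, averaged over $x$, is $1-N_{\lambda,\theta}(E)$. Hence
\[
\pi\bigl(1-N_{\lambda,\theta}(E)\bigr)=k+\lambda^2\im\langle g_2\rangle+O(\lambda^3\sigma^{-5}).
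\]
Comparing $\lambda=\gamma$ with $\lambda=\gamma/2$ proves the claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AJ} A.~Avila and S.~Jitomirskaya, \emph{The Ten Martini Problem}, Ann. of Math. 170 (2009), 303--342.

\bibitem{AYZ} A.~Avila, J.~You and Q.~Zhou, \emph{Dry Ten Martini Problem in the non-critical case}, arXiv:2306.16254.

\bibitem{CT} J.~M.~Combes and L.~Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.

\bibitem{DK} P.~Deift and R.~Killip, \emph{On the absolutely continuous spectrum of one-dimensional Schr\"odinger operators with square summable potentials}, Comm. Math. Phys. 203 (1999), 341--347.

\bibitem{Den} S.~A.~Denisov, \emph{On a conjecture by Y.~Last}, J. Approx. Theory 158 (2009), 194--213.

\bibitem{KSh} U.~Kaluzhny and M.~Shamis, \emph{Preservation of absolutely continuous spectrum of periodic Jacobi operators under perturbations of square-summable variation}, Constr. Approx. 35 (2012), 89--105.

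\bibitem{Kil} R.~Killip, \emph{Perturbations of one-dimensional Schr\"odinger operators preserving the absolutely continuous spectrum}, Int. Math. Res. Not. 2002, no.~38, 2029--2061.

\bibitem{KS} R.~Killip and B.~Simon, \emph{Sum rules for Jacobi matrices and their applications to spectral theory}, Ann. of Math. 158 (2003), 253--321.

\bibitem{Kup} S.~Kupin, \emph{Spectral properties of Jacobi matrices and sum rules of special form}, J. Funct. Anal. 227 (2005), 1--29.

\bibitem{Last} Y.~Last, \emph{Destruction of absolutely continuous spectrum by perturbation potentials of bounded variation}, Comm. Math. Phys. 274 (2007), 243--252.

\bibitem{LL} Y.~Last and M.~Lukic, \emph{$\ell^2$ bounded variation and absolutely continuous spectrum of Jacobi matrices}, Comm. Math. Phys. 359 (2018), 101--119; arXiv:1702.05245.

\bibitem{LS} Y.~Last and B.~Simon, \emph{Eigenfunctions, transfer matrices, and absolutely continuous spectrum of one-dimensional Schr\"odinger operators}, Invent. Math. 135 (1999), 329--367.

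\bibitem{LY} W.~Liu and X.~Yuan, \emph{Spectral gaps of almost Mathieu operators in the exponential regime}, J. Fractal Geom. 2 (2015), 1--51; arXiv:1311.0658.

\bibitem{Luk} M.~Lukic, \emph{Square-summable variation and absolutely continuous spectrum}, J. Spectr. Theory 4 (2014), 815--840.

\bibitem{MNV} S.~Molchanov, M.~Novitskii and B.~Vainberg, \emph{First KdV integrals and absolutely continuous spectrum for 1-D Schr\"odinger operator}, Comm. Math. Phys. 216 (2001), 195--213.

\bibitem{Mos} J.~Moser, \emph{On the construction of almost periodic solutions for ordinary differential equations}, Proc. Internat. Conf. on Functional Analysis and Related Topics (Tokyo, 1969), 60--67.

\bibitem{Nei} A.~I.~Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984), 133--139.

\bibitem{Puig} J.~Puig, \emph{Cantor spectrum for the almost Mathieu operator}, Comm. Math. Phys. 244 (2004), 297--309.

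\bibitem{Sim} B.~Simon, \emph{Orthogonal polynomials with exponentially decaying recursion coefficients}, CRM Proc. Lecture Notes 42 (2007), 453--463; arXiv:math/0603099.

\bibitem{Sto} G.~Stolz, \emph{Spectral theory for slowly oscillating potentials I. Jacobi matrices}, Manuscripta Math. 84 (1994), 245--260.

\end{thebibliography}

\end{document}
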